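\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Entanglement Entropy of the XXZ Spin Ring]{A Short Proof of the Lower Bound to the Entanglement Entropy of the XXZ Spin Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Fischbacher and Schulte that, at fixed particle density, every eigenvalue in the droplet band of the XXZ spin ring has an eigenstate whose entanglement entropy grows at least logarithmically in the size of the ring. The proof uses one energy identity and the concavity of $-t\ln t$. It applies to every anisotropy $\Delta\ge2$, improves the prefactor, and gives an explicit bound in finite volume.
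\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Unique ground states of gapped spin chains obey an area law: the entanglement entropy of an interval is bounded independently of its length \cite{Hastings}. The ferromagnetic XXZ chain in the Ising phase is an interacting model in which one can also study the states above the gap. In its lowest band, the down-spins essentially form a single cluster, or ``droplet'' \cite{NS,FS18}.

Beaud and Warzel \cite{BW18} proved a logarithmic upper bound for the entanglement entropy of droplet states, and an area law on average in a random field. Upper bounds were later obtained for higher energies \cite{ARFS} and for strips \cite{FF}. In the Ising limit $\Delta=\infty$, a uniform superposition of droplets shows that the logarithm cannot be removed \cite{BW18,ARFS}.

For large but finite $\Delta$, a logarithmic lower bound for eigenstates on the ring is due to Fischbacher and Schulte \cite[Thm.~2.1]{FS20}. Theirs is the only proof we know of. It compares the reduced state with its Ising limit in Schatten quasinorms. This requires a Combes--Thomas estimate for fiber operators, a detailed study of shortest paths between particle configurations, bounds on singular values, and an $L^p$-estimate for the spectral shift function.

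We show that no such comparison is needed. The entanglement entropy is at least the Shannon entropy of the number of particles in the subsystem. For an eigenstate of definite momentum, the distribution of this number is a mixture of two distributions. One of them is exactly the distribution in the Ising limit, and its weight is the mass $p$ that the eigenstate puts on droplet configurations. By concavity, we may discard the other one, whatever it is, and lose only the factor $p$. Thus all we need to know about the eigenstate is that $p$ is not small, and the eigenvalue equation gives $p\ge1-1/\Delta$ in a few lines.

Several ingredients are taken from earlier work. The use of momentum eigenstates and the count of droplets in the Ising limit come from \cite[Sect.~3]{FS20}. The Schr\"odinger operator formulation, the splitting into droplet and non-droplet configurations, and the energy threshold for the latter are standard; see \cite{FS18} and \cite[Prop.~1.1]{BW18}. The lower bound by the particle number entropy is well known in physics; see Klich and Levitov \cite{KL}, who build on Wiseman and Vaccaro \cite{WV}. Our contribution is the reduction to the single quantity $p$ and its direct estimate. We include proofs of all these ingredients.

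The paper is arranged as follows.

Section~\ref{sec:2} describes the model and states the results. In Section~\ref{sec:3}, we bound the droplet mass of an eigenfunction. In Section~\ref{sec:4}, we turn this into a bound on the entropy, which completes the proof. The appendix is not needed for this. It gives a short proof of the second result of \cite{FS20}, the pointwise decay of eigenfunctions.

\section{Model and main results}\label{sec:2}

Let $\mathcal V_L:=\{0,\dots,L-1\}$ be the ring with edge set $\mathcal E_L:=\{\{j,j+1\}:j\in\mathcal V_L\}$. Sites are always understood modulo $L$. On $\mathbb H_L:=\bigotimes_{j\in\mathcal V_L}\C^2$, the XXZ Hamiltonian with anisotropy $\Delta>1$ is
\begin{equation}
H_L:=\sum_{\{j,k\}\in\mathcal E_L}h_{jk},\qquad
h_{jk}:=\Big(\frac14-S^3_jS^3_k\Big)-\frac1\Delta\big(S^1_jS^1_k+S^2_jS^2_k\big),
\end{equation}
where $S^1,S^2,S^3$ are the Pauli matrices divided by two.

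For $x\subseteq\mathcal V_L$, let $\delta_x$ be the product vector with down-spins (``particles'') on $x$ and up-spins elsewhere, and write $\psi(x):=\langle\delta_x,\psi\rangle$. Let $\mathcal V_L^N$ be the set of configurations $x$ with $|x|=N$. The subspace $\mathbb H_L^N\cong\ell^2(\mathcal V_L^N)$ spanned by the corresponding $\delta_x$ is invariant under $H_L$, and we call the restriction $H_L^N$. We consider its eigenvalues in
\begin{equation}
I_1:=[g,2g),\qquad\text{where}\quad g:=1-\frac1\Delta.
\end{equation}

The translation $(T\psi)(x):=\psi(x+1)$, where $x+1:=\{j+1:j\in x\}$, is unitary and commutes with $H_L^N$. By a \emph{momentum eigenstate} we mean a normalized joint eigenvector of $H_L^N$ and $T$. Every eigenspace of $H_L^N$ is invariant under $T$, and therefore has an orthonormal basis of momentum eigenstates.

For a normalized $\psi\in\mathbb H_L$ and $\Lambda\subset\mathcal V_L$, the reduced state and the entanglement entropy are
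\begin{equation}
\rho_\Lambda(\psi):=\tr_{\Lambda^c}|\psi\rangle\langle\psi|,\qquad S(\psi,\Lambda):=\tr s(\rho_\Lambda(\psi)).
\end{equation}
Here $s(t):=-t\ln t$ and $s(0):=0$. This function is concave and non-negative on $[0,1]$.

\begin{thm}\label{thm:main}
Let $0<\epsilon<\theta<1/16$ and $\Delta\ge2$. Put $N:=\lfloor\epsilon L\rfloor$ and $\Lambda_L:=\{0,\dots,2\lfloor\theta L\rfloor\}$. For every choice of eigenvalues $E_L\in\sigma(H_L^N)\cap I_1$, there are corresponding normalized eigenstates $\varphi_L\in\mathbb H_L^N$ with
\begin{equation}\label{eq:main}
\liminf_{L\to\infty}\frac{S(\varphi_L,\Lambda_L)}{\ln L}\ge2\epsilon\Big(1-\frac1\Delta\Big)\ge\epsilon.
\end{equation}
\end{thm}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item This contains \cite[Thm.~2.1]{FS20}, which gives the lower bound $\epsilon/2$ for $\Delta\ge\Delta_0(\epsilon)$, with a sufficiently large $\Delta_0(\epsilon)>3$.
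\item Any momentum eigenstate with eigenvalue $E_L$ can serve as $\varphi_L$. As in \cite{FS20}, the theorem makes no claim about other vectors in a degenerate eigenspace.
\end{enumerate}
\end{remark}

We deduce Theorem~\ref{thm:main} from a bound that holds on each finite ring.

\begin{thm}\label{thm:finite}
Let $\Delta\ge2$, let $2\le N\le\ell\le L-N$, and let $\Lambda:=\{0,\dots,\ell-1\}$. Every momentum eigenstate $\varphi\in\mathbb H_L^N$ with energy in $I_1$ satisfies
\begin{equation}\label{eq:finite}
S(\varphi,\Lambda)\ge\Big(1-\frac1\Delta\Big)\,\frac{2(N-1)}{L}\,\ln\frac L2.
\end{equation}
\end{thm}

\section{Estimating eigenfunctions}\label{sec:3}

In this section, $2\le N\le L-2$ and $H:=H_L^N$.

\subsection{The Schr\"odinger operator}

Write $x\sim y$ if the configurations $x,y\in\mathcal V_L^N$ differ by moving one particle to an adjacent empty site. Let $W(x)$ be the number of connected components of $x$ in the ring. Exactly $2W(x)$ edges join $x$ to its complement, so $x$ has $2W(x)$ neighbors.

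The operator $h_{jk}$ annihilates two parallel spins. It maps $|{\uparrow\downarrow}\rangle$ to $\frac12|{\uparrow\downarrow}\rangle-\frac1{2\Delta}|{\downarrow\uparrow}\rangle$, and likewise with the arrows reversed. Hence
\begin{equation}\label{eq:schr}
(H\psi)(x)=W(x)\psi(x)-\frac1{2\Delta}\sum_{y:\,y\sim x}\psi(y).
\end{equation}
Since $x$ has $2W(x)$ neighbors, it follows that
\begin{equation}\label{eq:form}
\langle\psi,H\psi\rangle=g\langle\psi,W\psi\rangle+\frac1{2\Delta}\sum_{\{x,y\}:\,x\sim y}|\psi(x)-\psi(y)|^2\ge g\langle\psi,W\psi\rangle.
\end{equation}

The \emph{droplets} are the $L$ translates of $\{0,\dots,N-1\}$, and $\mathcal D$ denotes the set of droplets. We have $W=1$ on $\mathcal D$ and $W\ge2$ elsewhere. No two droplets are neighbors: only an end particle of a droplet can move, and since $2\le N\le L-2$, the move separates it from the remaining particles. Thus \eqref{eq:schr} and \eqref{eq:form} give, respectively,
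\begin{align}
\langle u,Hu\rangle&=\|u\|^2&&\text{if $u$ vanishes outside $\mathcal D$},\label{eq:on}\\
\langle v,Hv\rangle&\ge2g\|v\|^2&&\text{if $v$ vanishes on $\mathcal D$}.\label{eq:off}
\end{align}

\subsection{The droplet mass}

\begin{lemma}\label{lem:mass}
Let $\Delta\ge2$, and let $\psi$ be a normalized eigenvector of $H$ with eigenvalue $E\in I_1$. Then $E\le1$ and
\begin{equation}
p:=\sum_{x\in\mathcal D}|\psi(x)|^2\ge g.
\end{equation}
\end{lemma}

\begin{proof}
Let $u:=1_{\mathcal D}\psi$ and $v:=\psi-u$, so that $\|u\|^2=p$ and $\|v\|^2=1-p$. The eigenvalue equation reads $(H-E)u=-(H-E)v$. Using it twice, we get
\begin{equation}
\langle u,(H-E)u\rangle=-\langle u,(H-E)v\rangle=-\langle(H-E)u,v\rangle=\langle(H-E)v,v\rangle.
\end{equation}
By \eqref{eq:on} and \eqref{eq:off}, this implies
\begin{equation}\label{eq:balance}
(1-E)\,p\ge(2g-E)(1-p).
\end{equation}
As $2g-E>0$, this forces $p>0$ and then $E\le1$. In particular, $1+2g-2E>0$. We rearrange \eqref{eq:balance} as
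\begin{equation}
(1+2g-2E)(p-g)\ge(2g-1)(E-g).
\end{equation}
The right-hand side is non-negative, because $g\ge1/2$ and $E\ge g$. Hence $p\ge g$.
\end{proof}

\section{Estimating the entropy}\label{sec:4}

\subsection{The particle number distribution}

The following inequality is standard; see \cite{KL}.

\begin{lemma}\label{lem:number}
Let $\psi\in\mathbb H_L^N$ be normalized and let $\Lambda\subset\mathcal V_L$. Then
\begin{equation}\label{eq:number}
S(\psi,\Lambda)\ge\sum_{n=0}^Ns(q_n),\qquad\text{where}\quad q_n:=\sum_{x:\,|x\cap\Lambda|=n}|\psi(x)|^2.
\end{equation}
\end{lemma}

\begin{proof}
The matrix element of $\rho_\Lambda(\psi)$ between $y,y'\subseteq\Lambda$ is $\sum_{z\subseteq\Lambda^c}\psi(y\cup z)\overline{\psi(y'\cup z)}$. It vanishes unless $|y|=|y'|$. So $\rho_\Lambda(\psi)$ is a direct sum of non-negative blocks, one for each particle number $n$ in $\Lambda$, and the $n$-th block has trace $q_n$. Each non-zero eigenvalue $\lambda$ of this block is at most $q_n$, whence $s(\lambda)\ge-\lambda\ln q_n$. Summing over these eigenvalues and over $n$ gives \eqref{eq:number}.
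\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:finite}}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $p$ and $q_n$ be as in Lemmas~\ref{lem:mass} and~\ref{lem:number}, with $\psi=\varphi$. Since $\varphi$ is an eigenvector of the unitary $T$, the function $|\varphi|$ is translation invariant. Thus $|\varphi(x)|^2=p/L$ for each of the $L$ droplets $x$.

A droplet that meets both $\Lambda$ and $\Lambda^c$ contains one of the edges $\{-1,0\}$ and $\{\ell-1,\ell\}$. It is therefore of the form
\begin{equation}
\{n-N,\dots,n-1\}\quad\text{or}\quad\{\ell-n,\dots,\ell-n+N-1\},\qquad1\le n\le N-1.
\end{equation}
Because $N\le\ell\le L-N$, these two droplets intersect $\Lambda$ in its first $n$ sites and in its last $n$ sites, respectively, and they are distinct. So for each $n\in\{1,\dots,N-1\}$, exactly two droplets have $n$ particles in $\Lambda$. The non-droplet configurations have total mass $1-p$. Hence, for these $n$,
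\begin{equation}
q_n=p\cdot\frac2L+(1-p)\,r_n\qquad\text{with some }r_n\in[0,1].
\end{equation}
As $s$ is concave and non-negative on $[0,1]$, we get
\begin{equation}
s(q_n)\ge p\,s(2/L)+(1-p)\,s(r_n)\ge p\,s(2/L).
\end{equation}
Lemmas~\ref{lem:number} and~\ref{lem:mass} now yield
\begin{equation}
S(\varphi,\Lambda)\ge\sum_{n=1}^{N-1}s(q_n)\ge(N-1)\,g\,\frac2L\ln\frac L2,
\end{equation}
which is \eqref{eq:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi_L$ be a momentum eigenstate with eigenvalue $E_L$, and let $\ell:=|\Lambda_L|=2\lfloor\theta L\rfloor+1$. For $L\ge2/\epsilon$, we have $2\le N\le\ell$ and $\ell+N\le3L/16+1\le L$, so Theorem~\ref{thm:finite} applies. Dividing \eqref{eq:finite} by $\ln L$ and using $(N-1)/L\to\epsilon$, we obtain \eqref{eq:main}.
\end{proof}

\appendix

\section{Pointwise decay of eigenfunctions}

Let $d(x)$ be the distance from $x\in\mathcal V_L^N$ to $\mathcal D$ in the graph defined by $\sim$. For $\Delta>3$, it is shown in \cite[Thm.~2.3]{FS20} that each eigenvalue in $I_1$ has a normalized eigenstate bounded by $16L^{-1/2}(8/(\Delta+7))^{d(x)}$. We did not use this result, but the usual maximum principle argument recovers it, since $2/\Delta\le8/(\Delta+7)$ for $\Delta\ge7/3$.

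\begin{prop}
Let $\Delta>2$ and let $L,N\in\N$ with $1\le N<L$. Every momentum eigenstate $\varphi\in\mathbb H_L^N$ with energy $E\in I_1$ satisfies
\begin{equation}
|\varphi(x)|\le\frac1{\sqrt L}\Big(\frac2\Delta\Big)^{d(x)}\qquad\text{for all }x\in\mathcal V_L^N.
\end{equation}
\end{prop}

\begin{proof}
Translation invariance of $|\varphi|$ gives $|\varphi|\le L^{-1/2}$ on $\mathcal D$. If $N\in\{1,L-1\}$, every configuration is a droplet and we are done. Otherwise, $E\le1$ by Lemma~\ref{lem:mass}. For $x\notin\mathcal D$ we have $W(x)\ge2$, so \eqref{eq:schr} gives
\begin{equation}
\frac{W(x)}2|\varphi(x)|\le(W(x)-E)|\varphi(x)|\le\frac{W(x)}\Delta\max_{y\sim x}|\varphi(y)|.
\end{equation}
Let $m_k:=\max\{|\varphi(x)|:d(x)\ge k\}$, with $\max\emptyset:=0$. Then $m_k\le(2/\Delta)m_{k-1}$ for all $k\ge1$. In particular $m_1<m_0$, so $|\varphi|$ attains its maximum on $\mathcal D$. Hence $m_0\le L^{-1/2}$, and $m_k\le L^{-1/2}(2/\Delta)^k$ by induction.
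\end{proof}

\begin{thebibliography}{9}

\bibitem{ARFS} H.~Abdul-Rahman, C.~Fischbacher and G.~Stolz, \emph{Entanglement bounds in the XXZ quantum spin chain}, Ann. Henri Poincar\'e \textbf{21} (2020), 2327--2366. arXiv:1907.11420.

\bibitem{BW18} V.~Beaud and S.~Warzel, \emph{Bounds on the entanglement entropy of droplet states in the XXZ spin chain}, J. Math. Phys. \textbf{59} (2018), 012109. arXiv:1709.10428.

\bibitem{FF} C.~Fischbacher and L.~Fisher, \emph{Entanglement entropy bounds for droplet states of the XXZ model on the strip}, arXiv:2305.00649.

\bibitem{FS20} C.~Fischbacher and R.~Schulte, \emph{Lower bound to the entanglement entropy of the XXZ spin ring}, arXiv:2007.00735. Our numbering refers to the version of July 2020.

\bibitem{FS18} C.~Fischbacher and G.~Stolz, \emph{Droplet states in quantum XXZ spin systems on general graphs}, J. Math. Phys. \textbf{59} (2018), 051901. arXiv:1712.10276.

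\bibitem{Hastings} M.~B.~Hastings, \emph{An area law for one-dimensional quantum systems}, J. Stat. Mech. (2007), P08024.

\bibitem{KL} I.~Klich and L.~S.~Levitov, \emph{Scaling of entanglement entropy and superselection rules}, arXiv:0812.0006.

\bibitem{NS} B.~Nachtergaele and S.~Starr, \emph{Droplet states in the XXZ Heisenberg chain}, Comm. Math. Phys. \textbf{218} (2001), 569--607. arXiv:math-ph/0009002.

\bibitem{WV} H.~M.~Wiseman and J.~A.~Vaccaro, \emph{Entanglement of indistinguishable particles shared between two parties}, Phys. Rev. Lett. \textbf{91} (2003), 097902.

\end{thebibliography}

\end{document}
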